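\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ot}{\Omega_T}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\mnp}{(\m\cdot\nabla p)}
\newcommand{\sing}{\mathbb{S}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A biological network formation model]{Partial regularity and life-span of solutions to a biological network formation model in all space dimensions}
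\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B65, 35D30, 35M33, 35Q92.}
\keywords{Biological network formation, cubic nonlinearity, partial regularity, Hausdorff measure, life-span.}

\begin{abstract}
We consider the Hu--Cai system $-\dv[(I+\m\otimes\m)\nabla p]=S(x)$, $\partial_t\m-D^2\Delta\m-E^2\mnp\nabla p+|\m|^{2(\gamma-1)}\m=0$ in a bounded Lipschitz domain of $\RN$. For every $N\ge2$ and every weak solution, we prove that the singular set, boundary points included, has zero $N$-dimensional parabolic Hausdorff measure, and that each of its time slices has zero $(N-2)$-dimensional Hausdorff measure. Outside the planar case, only the dimension bound $N$ was known, and only for $N=3$. We also characterize the regular points. For example, if $N\le4$, a point is singular exactly when the averages of $|\m|^2$ over shrinking cylinders tend to infinity. Finally, solutions stay regular for all time if $S$ is small in terms of $\|\m(\cdot,0)\|_{\infty,\Omega}$. We do not decide whether the singular set is always empty for $N\ge3$.
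\end{abstract}

\maketitle

\section{Introduction}
Leaf veins and blood vessels adapt to the flow they carry: heavily used channels are reinforced, while idle ones decay. Hu and Cai \cite{HC} proposed a description of this feedback whose continuum version couples Darcy's law for a pressure $p$ to a reaction-diffusion system for a conductance vector $\m\in\RN$. Let $\Omega\subset\RN$ be the region occupied by the network, let $T>0$, and put $\ot=\Omega\times(0,T)$, $\Sigma_T=\partial\Omega\times(0,T)$. The problem reads
\begin{align}
-\dv[(I+\m\otimes\m)\nabla p]&=S(x)&&\text{in }\ot,\label{e1}\\
\partial_t\m-D^2\Delta\m-E^2\mnp\nabla p+|\m|^{2(\gamma-1)}\m&=0&&\text{in }\ot,\label{e2}\\
p=0,\quad \m&=0&&\text{on }\Sigma_T,\\
\m(\cdot,0)&=\m_0&&\text{on }\Omega.\label{e4}
\end{align}
Our standing assumptions are:
\begin{enumerate}
\item[(H1)] $\Omega$ is a bounded Lipschitz domain in $\RN$, $N\ge2$;
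\item[(H2)] $S\in L^q(\Omega)$ for some $q\in(\frac N2,\infty)$;
\item[(H3)] $D,E>0$ and $\gamma>\frac12$;
\item[(H4)] $\m_0\in(W^{1,2}_0(\Omega)\cap L^\infty(\Omega))^N$.
\end{enumerate}

\begin{definition}
A pair $(\m,p)$ is a weak solution of \eqref{e1}--\eqref{e4} if:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty(0,T;(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N)$, $\partial_t\m\in (L^2(\ot))^N$, $p\in L^\infty(0,T;W^{1,2}_0(\Omega))$, and $\m\cdot\nabla p\in L^\infty(0,T;L^2(\Omega))$;
\item[(D2)] $\m(\cdot,0)=\m_0$;
\item[(D3)] for a.e.\ $t$, equation \eqref{e1} holds against all $\psi\in W^{1,2}_0(\Omega)$ with $\m\cdot\nabla\psi\in L^2(\Omega)$, and \eqref{e2} holds against all bounded functions in $W^{1,2}_0(\Omega)$.
\end{enumerate}
\end{definition}

Weak solutions were constructed in \cite{HMP,HMPS}; see \cite[Section 1]{X1} for the present hypotheses. Our results apply to every weak solution, however it was obtained.

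We extend $\m$, $p$ and $S$ by zero outside $\Omega$. For $z=(y,\tau)$ we write
\[
B_r=B_r(y),\qquad I_r=(\tau-r^2,\tau),\qquad Q_r=Q_r(z)=B_r\times I_r,\qquad \m_{y,r}(t)=\fint_{B_r(y)}\m(x,t)\,dx .
\]
Suprema of measurable functions are essential suprema. A point of $\oo\times(0,T]$ is \emph{regular} if $\m$ is H\"older continuous in a relative neighborhood of it. The remaining points form the singular set $\sing$, and $\sing_\tau=\{y:(y,\tau)\in\sing\}$.

The planar case is well understood. Xu obtained global strong solutions \cite{X2} and then the H\"older continuity of weak solutions \cite{X4}. Carrillo, Li and Xie \cite{CLX} proved bounds that are uniform in time when $D$ is large. For $N\ge3$ it is not known whether $\sing$ can be nonempty. Blow-up criteria for classical solutions in three dimensions are given in \cite{L,LL}. The two results closest to ours are the following.

\begin{lemma}[\cite{LX,X1}]\label{known}
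Let $N\le3$.
\begin{enumerate}
\item[(i)] The set of interior singular points has parabolic Hausdorff dimension at most $N$.
\item[(ii)] The points of $\{y\}\times(0,T)$, $y\in\Omega$, are regular if
\begin{equation}\label{old}
\limsup_{r\to0}\sup_{0<t<T}|\m_{y,r}(t)|<\infty\quad\text{and}\quad
\limsup_{r\to0}\sup_{0<t<T}r^{2-N}\int_{B_r(y)}|\nabla\m|^2dx<\infty .
\end{equation}
\end{enumerate}
\end{lemma}

Part (i) is due to Liu and Xu \cite{LX}. Part (ii) is Theorem 1.5 of Xu \cite{X1}, where the Hausdorff measure of $\sing$ is left undetermined. Our main result removes the restriction on $N$, shows that the measure of the critical dimension vanishes, and controls every single time slice. We denote Hausdorff measure by $\mathcal H^s$ and parabolic Hausdorff measure by $\mathcal P^s$.

\begin{theorem}\label{main}
Let \textup{(H1)--(H4)} hold and let $(\m,p)$ be a weak solution of \eqref{e1}--\eqref{e4}. Then
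\[
\mathcal P^N(\sing)=0\qquad\text{and}\qquad \mathcal H^{N-2}(\sing_\tau)=0\quad\text{for every }\tau\in(0,T].
\]
More precisely, let $0\le b<1$. Then $\sing$ can be covered by parabolic cylinders of radii $r_i\le\frac14$ with $\sum r_i^N|\ln r_i|^b$ arbitrarily small, and each $\sing_\tau$ by balls of radii $r_i\le\frac14$ with $\sum r_i^{N-2}|\ln r_i|^b$ arbitrarily small.
\end{theorem}

For $N=2$ this says that $\sing=\emptyset$, so we recover the H\"older continuity proved in \cite{X4}. For $N=3$ it says that the singular set has zero length at all times. In particular, an axially symmetric weak solution is regular off its axis.

To describe the regular points, we set
\[
U_r(z)=\fint_{Q_r(z)}|\m|^2dxdt,\qquad \omega_r(z)=\sup_{t\in I_r}\osc_{B_r(y)}p(\cdot,t).
\]

\begin{theorem}\label{crit}
Under the assumptions of Theorem \ref{main}, the following are equivalent for a point $z=(y,\tau)\in\oo\times(0,T]$:
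\begin{enumerate}
\item[(R0)] $z$ is regular;
\item[(R1)] $\liminf_{r\to0}\sup_{t\in I_r}\fint_{B_r}|\m|^sdx<\infty$ for some $s>\max\{2,N-1\}$;
\item[(R2)] $\omega_r(z)=o(|\ln r|^{-1/2})$ as $r\to0$;
\item[(R3)] $\m\in L^\infty(I_R;\mathrm{BMO}(B_R))$ for some $R>0$.
\end{enumerate}
If $N\le4$, they are also equivalent to
\begin{enumerate}
\item[(R4)] $\liminf_{r\to0}U_r(z)<\infty$.
\end{enumerate}
\end{theorem}

By Poincar\'e's inequality, \eqref{old} implies (R4). Thus Lemma \ref{known}(ii) remains true under a condition that involves no derivatives, is local in time, and concerns only one sequence of radii. Condition (R2) replaces the H\"older continuity of $p$ required in \cite[Theorem 3.1]{X1}. Condition (R3) shows, for every $N$, that the second half of \eqref{old} suffices by itself when it holds uniformly for all small balls near $y$.

Our last result concerns the life-span of regular solutions. In \cite[Theorem 1.8]{X1} a regular solution is obtained on $\ot$ when $\|S\|_{\frac{2N}3,\Omega}+\|\m_0\|_{\infty,\Omega}$ lies below a threshold depending on $T$, and a quantitative version appears in \cite{X3}. For the Cauchy problem in $\mathbb R^3$, global existence for small data is proved in \cite{L}. We show that the threshold need not depend on $T$ and that $\m_0$ need not be small.

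\begin{theorem}\label{life}
There are $\lambda,\kappa_0>0$, depending only on $N,q,\gamma,D,E,\Omega$, with the following property. Under the assumptions of Theorem \ref{main}, put $L(\tau)=2+\exp(-\lambda\tau)\|\m_0\|_{\infty,\Omega}$. If $\tau\in(0,T]$ and $\|S\|_{q,\Omega}\le L(\tau)^{-\kappa_0}$, then
\[
\sing_\tau=\emptyset\qquad\text{and}\qquad\|\m(\cdot,\tau)\|_{\infty,\Omega}\le L(\tau)^{\kappa_0}.
\]
\end{theorem}

Hence, if $\|S\|_{q,\Omega}\le(2+\|\m_0\|_{\infty,\Omega})^{-\kappa_0}$, every weak solution is regular and bounded independently of $T$. If merely $\|S\|_{q,\Omega}\le3^{-\kappa_0}$, every weak solution is regular after the time $\lambda^{-1}\ln(1+\|\m_0\|_{\infty,\Omega})$. These theorems fall short of the statement one would most like to have, namely $\sing=\emptyset$ for arbitrary data when $N\ge3$. That problem remains open.

The difficulty in Theorem \ref{main} is that small scaled energy does not prevent the averages of $\m$ from drifting slowly to infinity, and \eqref{e1} then loses uniform ellipticity. We deal with this in two steps. First we prove an $\ve$-regularity theorem whose threshold is a negative \emph{power} of the local size $M$ of $\m$. Then we consider the singular points at which $M\le|\ln r|^a$, where $a<1$; the other points are negligible. A hole-filling argument in the spirit of Widman \cite{W} shows that the energy near these points loses a fraction of order $1/M$ whenever the radius is divided by a fixed power of $M$. It therefore decays faster than any power of $|\ln r|$, which outweighs the loss in the threshold.

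The comparisons with harmonic and caloric functions follow a classical pattern \cite{G}, also used in \cite{X1}. Theorem \ref{crit} relies on the Harnack inequality of Bella and Sch\"affner \cite{BS}. For (R3) we also borrow from Caffarelli and Vasseur \cite{CV} the idea of moving along the flow of an averaged BMO field.

Section \ref{sec2} contains the basic estimates. Section \ref{sec3} contains the $\ve$-regularity theorem and the proof of Theorem \ref{main}. Theorems \ref{crit} and \ref{life} are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}
Our theorems are unaffected if we replace $t$ by $D^2t$ and $(p,S)$ by $\frac ED(p,S)$. After this change \eqref{e1} keeps its form and \eqref{e2} becomes
\begin{equation}\label{e2n}
\partial_t\m-\Delta\m=\g:=\mnp\nabla p-D^{-2}|\m|^{2(\gamma-1)}\m .
\end{equation}
We put
\[
A=I+\m\otimes\m,\qquad e=|\nabla p|^2+\mnp^2,\qquad \en_r(z)=r^{-N}\int_{Q_r(z)}e\,dxdt,\qquad \beta=2-\frac Nq .
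\]
The letter $c$ stands for positive constants depending only on $N,q,\gamma,D,E,\Omega$ and an upper bound for $\|S\|_{q,\Omega}$. Constants $C$ may also depend on the solution and on the point considered. Cylinders $Q_r(y,\tau)$ always satisfy $y\in\RN$, $r\le1$ and $r^2<\tau\le T$. The heat semigroup of $\RN$ is denoted by $P_t$.

A constant scalar or vector is called \emph{admissible} for a ball $B$ if it is zero or if $B\subset\Omega$. This convention lets us treat interior and boundary points together. By (H1),
\begin{equation}\label{dens}
|B_\rho(x)\setminus\Omega|\ge c^{-1}\rho^N\qquad\text{for all }x\notin\Omega,\ \rho>0 .
\end{equation}

The $L^\infty$ bound in our first lemma goes back to \cite[Proposition 2.1]{LX}.

\begin{lemma}\label{pres}
The following hold for a.e.\ $t$. For each open $G\subset\Omega$, the weak solution $w\in W^{1,2}_0(G)$ of $-\dv(A\nabla w)=S$ with $\m\cdot\nabla w\in L^2(G)$ satisfies $\|w\|_{\infty,G}\le c\|S\|_{q,\Omega}|G|^{\beta/N}$. In particular,
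\[
\|p\|_{\infty,\Omega}\le c\|S\|_{q,\Omega},\qquad \int_\Omega e\,dx\le c\|S\|^2_{q,\Omega}.
\]
If $k$ is admissible for $B_{2r}$ and $|k|\le\|p\|_{\infty,\Omega}$, then
\begin{equation}\label{cacp}
r^{2-N}\int_{B_r}e\,dx\le c\fint_{B_{2r}}(1+|\m|^2)(p-k)^2dx+c\|S\|_{q,\Omega}^2r^\beta .
\end{equation}
\end{lemma}
\begin{proof}
The solution $w$ exists by the Riesz representation theorem. Stampacchia's proof of the $L^\infty$ bound uses only the inequality $A\ge I$ and the test functions $(\pm w-l)^+$, $l>0$, which are allowed. The other estimates follow by testing \eqref{e1} with $p$ and with $(p-k)\zeta^2$, where $\zeta$ is a cut-off function.
\end{proof}

For $\xi\in\RN$ let $Y_r(\xi)=\fint_{Q_r}|\m-\xi|^2dxdt$.

\begin{lemma}
Let $\xi$ be admissible for $B_r$. Then $v=|\m-\xi|^2$ satisfies
\begin{equation}\label{sub}
\partial_tv-\Delta v+2|\nabla\m|^2+D^{-2}|\m|^{2\gamma}\le2(1+|\xi|)e+c|\xi|^{2\gamma}
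\end{equation}
in the sense of distributions in $B_r\times(0,T)$, and in $\RN\times(0,T)$ if $\xi=0$. Moreover,
\begin{equation}\label{cacm}
\sup_{I_{r/2}}\fint_{B_{r/2}}v\,dx+r^{-N}\int_{Q_{r/2}}\left(|\nabla\m|^2+|\m|^{2\gamma}\right)dxdt\le c\left(Y_r(\xi)+(1+|\xi|)\en_r+|\xi|^{2\gamma}r^2\right).
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{e2n} with $(\min\{1,l/|\m|\}\m-\xi)\phi$, where $\phi\ge0$ is smooth with compact support, and let $l\to\infty$. Dominated convergence applies to the right-hand side because $\g$ and $\m\cdot\g=\mnp^2-D^{-2}|\m|^{2\gamma}$ are integrable. We obtain
\[
\partial_tv-\Delta v+2|\nabla\m|^2=2(\m-\xi)\cdot\g ,
\]
and Young's inequality gives \eqref{sub}. Integrating \eqref{sub} against a cut-off function gives \eqref{cacm}.
\end{proof}

We record three consequences. First, let $M\ge1$ and $U_R(z)\le M^2$. Then $\en_{R/2}\le cM^2$ by \eqref{cacp}. Applying \eqref{cacm} with $\xi=0$, and then \eqref{cacp} once more, we find
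\begin{equation}\label{supb}
\sup_{I_{R/4}}\left(\fint_{B_{R/4}}|\m|^2dx+R^{2-N}\int_{B_{R/8}}e\,dx\right)\le cM^2 .
\end{equation}
Second, \eqref{sub} with $\xi=0$ yields
\begin{equation}\label{duh}
|\m(t)|^2\le P_h|\m(t-h)|^2+2\int_0^hP_se(t-s)\,ds\qquad\text{for }0<h\le t .
\end{equation}
Third, take $h=t$ in \eqref{duh} and average over $Q_{2^{-k}}(z)$. The averaged heat kernel vanishes at times later than $\tau$. It is at most $c2^{kN}$ everywhere, and at most $c2^{jN}$ outside $Q_{2^{-j}}(z)$ for $j\le k$. Hence, for a fixed $k_0\ge2$ with $4^{-k_0}<\tau$,
\begin{equation}\label{pot}
U_{2^{-k}}(z)\le C+c\sum_{j=k_0}^k\en_{2^{-j}}(z)\qquad\text{for all }k\ge k_0 .
\end{equation}

We also need a local form of \eqref{duh}.

\begin{lemma}\label{loc}
Let $0\le v\in C(\overline{I_r};L^1(B_r))$ and $0\le g\in L^\infty(I_r;L^1(B_r))$ satisfy $\partial_tv-\Delta v\le g$ in $Q_r$. Put $K=\sup_{I_r}\fint_{B_r}v\,dx$. Then for $0<\delta\le\frac12$ and $t\in I_{r/2}$,
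\begin{equation}\label{loc1}
v(t)\le c\delta^{-N/2}K+\int_0^{\delta r^2}P_s\left(g(t-s)\chi_{B_r}\right)ds\qquad\text{a.e.\ in }B_{r/2}.
\end{equation}
If $l\ge1$ and $(N-2)l<N$, then
\begin{equation}\label{loc2}
\sup_{I_{r/2}}\left(\fint_{B_{r/2}}v^ldx\right)^{1/l}\le c(l)\left(K+\sup_{I_r}r^{2-N}\int_{B_r}g\,dx\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta\in C_0^\infty(B_r)$ be a cut-off function equal to $1$ on $B_{3r/4}$. Then
\[
(\partial_t-\Delta)(\zeta v)\le\zeta g-2\dv(v\nabla\zeta)+v\Delta\zeta .
\]
Apply Duhamel's formula starting from the time $t-\delta r^2$. The initial term is at most $c\delta^{-N/2}K$. At distances at least $r/4$, the heat kernel is bounded by $cr^{-N}$ and its gradient by $cr^{-N-1}$. So the last two terms contribute at most $cK$ on $B_{r/2}$, which proves \eqref{loc1}. For \eqref{loc2}, take $\delta=\frac12$ and use $\|P_sf\|_l\le cs^{-\frac N2(1-\frac1l)}\|f\|_1$, noting that $\frac N2(1-\frac1l)<1$.
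\end{proof}

We end this section with two known results. The first is the classical boundary H\"older estimate; see \cite[Chapter III, \S\S8, 10]{LSU} and \cite[\S8.10]{GT}. Here $[\,\cdot\,]_\alpha$ is the parabolic H\"older seminorm.

\begin{lemma}\label{class}
There is $\alpha=\alpha(\Omega)\in(0,1)$ such that:
\begin{enumerate}
\item[(i)] if $h$ is a finite energy solution of the heat equation in $Q_r\cap\ot$ that vanishes on $Q_r\cap\Sigma_T$, then its extension by zero satisfies
\[
\sup_{Q_{r/2}}|h|+r^\alpha[h]_{\alpha,Q_{r/2}}\le c\fint_{Q_r}|h|\,dxdt;
\]
\item[(ii)] if $O=B_r\cap\Omega$, $\psi\in W^{1,2}_0(O)$ and $|\Delta\psi|\le1$ in $O$, then $|\psi|\le cr^{2-\alpha}\dist(\cdot,\partial O)^\alpha$.
\end{enumerate}
\end{lemma}

The second is the weak Harnack inequality of \cite[Section 4]{BS}.

\begin{lemma}[\cite{BS}]\label{harn}
Let $n\ge2$ and $s_1,s_2\in(1,\infty]$ satisfy $\frac1{s_1}+\frac1{s_2}<\frac2{n-1}$. Let $\mathcal A$ be a measurable, symmetric, positive definite matrix field on $B_r\subset\mathbb R^n$ whose extreme eigenvalues satisfy
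\[
\left(\fint_{B_r}\lambda_{\max}^{s_1}\right)^{1/s_1}\left(\fint_{B_r}\lambda_{\min}^{-s_2}\right)^{1/s_2}\le K .
\]
Let $v\ge0$ be a weak supersolution of $\dv(\mathcal A\nabla v)=0$ in $B_r$ which is a limit of $C^1$ functions in the norm $(\int\mathcal A\nabla v\cdot\nabla v+\lambda_{\max}v^2)^{1/2}$. Then
\[
\left(\fint_{B_{r/2}}v^{1/2}\right)^2\le C(n,s_1,s_2,K)\inf_{B_{r/4}}v .
\]
\end{lemma}

If $h$ is a bounded solution in this class, we may apply the lemma to $\sup h-h$ and $h-\inf h$. This gives
\begin{equation}\label{oscd}
\osc_{B_{r/4}}h\le\vartheta\osc_{B_r}h,\qquad\vartheta=\vartheta(n,s_1,s_2,K)<1 .
\end{equation}
The approximation hypothesis is automatic in our setting. Suppose that $h\in W^{1,2}\cap L^\infty$ and $\m\cdot\nabla h\in L^2$, and let $h_\epsilon$ be the mollifications of $h$. Since $\m(\cdot,t)\in W^{1,2}$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states that $\m\cdot\nabla h_\epsilon-(\m\cdot\nabla h)_\epsilon\to0$ in $L^2_{\rm loc}$. Therefore
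\begin{equation}\label{HW}
\nabla h_\epsilon\to\nabla h\quad\text{and}\quad\m\cdot\nabla h_\epsilon\to\m\cdot\nabla h\qquad\text{in }L^2_{\rm loc}.
\end{equation}

\section{Partial regularity of weak solutions}\label{sec3}
Fix the exponents
\[
\nu=\min\left\{\alpha,\beta,\frac1\gamma\right\},\qquad\sigma=\frac{\alpha}{2N+4},
\]
and put
\[
\ve_r=r^\nu+\en_r(z),\qquad H_r(t)=r^\nu+r^{2-N}\int_{B_r}e(x,t)\,dx .
\]
Our first goal is the following $\ve$-regularity theorem.

\begin{theorem}\label{eps}
There is $\kappa\ge1$, depending on the same quantities as $c$, with the following property. If $M\ge2$ and, for some $r$,
\begin{equation}\label{small}
U_r(z)<M^2\qquad\text{and}\qquad r^\nu+\en_r(z)<M^{-\kappa},
\end{equation}
then $z$ is regular and $|\m(z)|\le M^\kappa$.
\end{theorem}

Until the end of its proof, $M\ge2$, and $X\preceq X'$ means $X\le M^cX'$. We need one decay lemma for each equation.

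\begin{lemma}\label{par}
Let $\xi$ be admissible for $B_r$, with $|\xi|\le M$, $Y_r(\xi)\le M^2$ and $\ve_r\le1$. Put $\Phi=Y_r(\xi)+\ve_r$. Then for each $\theta\in(0,\frac18]$ there is a vector $\xi'$, admissible for $B_{\theta r}$, such that
\[
|\xi'-\xi|\preceq\Phi^{1/2},\qquad Y_{\theta r}(\xi')\preceq\left(\theta^\nu+\theta^{-N-2}\ve_r^\sigma\right)\Phi .
\]
\end{lemma}
\begin{proof}
The right-hand side of \eqref{cacm} is $\preceq\Phi\preceq1$. The parabolic Sobolev inequality therefore gives
\begin{equation}\label{p1}
\left(\fint_{Q_{r/2}}|\m-\xi|^{2+\frac4N}\right)^{\frac N{2N+4}}\preceq\Phi^{1/2},
\end{equation}
and H\"older's inequality gives
\[
r^{-N}\int_{Q_{r/2}}|\g|\le\en_r+cr^{1/\gamma}\left(r^{-N}\int_{Q_{r/2}}|\m|^{2\gamma}\right)^{1-\frac1{2\gamma}}\preceq\ve_r .
\]
Let $P_t^\Omega$ be the Dirichlet heat semigroup of $\Omega$. Since $\g$ is integrable and the Dirichlet eigenfunctions are legitimate test functions,
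\[
\m(t)=P^\Omega_t\m_0+\int_0^tP^\Omega_{t-s}\g(s)\,ds .
\]
Let $\w$ be the part of this integral generated by $\g\chi_{Q_{r/2}}$, and put $\h=\m-\xi-\w$. As $P_t^\Omega$ is a contraction in $L^1$,
\begin{equation}\label{p2}
\fint_{Q_{r/2}}|\w|\preceq\ve_r\le\ve_r^{1/2}\Phi^{1/2}.
\end{equation}
By truncating $\g$ we see that $\h$ is an $L^1$ limit of functions to which Lemma \ref{class}(i) applies on $Q_{r/2}$. Hence
\[
\sup_{Q_{r/4}}|\h|+r^\alpha[\h]_{\alpha,Q_{r/4}}\preceq\Phi^{1/2}.
\]
It follows that \eqref{p1} also holds for $\w$ on $Q_{r/4}$. Interpolating between this bound and \eqref{p2}, we obtain
\[
\fint_{Q_{r/4}}|\w|^2\preceq\ve_r^{\frac2{N+4}}\Phi\le\ve_r^\sigma\Phi .
\]
If $B_{\theta r}\subset\Omega$, take $\xi'=\xi+\h(z)$. Otherwise $\xi=0$ and $\h$ vanishes somewhere in $Q_{\theta r}$, and we take $\xi'=0$. In both cases $|\m-\xi'|\preceq\theta^\alpha\Phi^{1/2}+|\w|$ on $Q_{\theta r}$, and the lemma follows.
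\end{proof}

\begin{lemma}\label{ell}
Let $\xi$ be admissible for $B_r$, with $|\xi|\le M$. For a.e.\ $t$ and all $\theta\in(0,\frac18]$,
\[
H_{\theta r}(t)\preceq\left(\theta^\nu+\theta^{-N}\eta^\sigma\right)H_r(t)+\theta^{-N}\fint_{B_r}|\m-\xi|^2\chi_{\{|\m-\xi|>1\}}dx,
\]
where $\eta=r^\nu+\fint_{B_r}|\m(x,t)-\xi|^2dx$.
\end{lemma}
\begin{proof}
Write $H=H_r(t)$. Since $H_{\theta r}\le\theta^{-N}H$, we may assume $\eta\le1$. It suffices to find a number $k$, admissible for $B_{2\theta r}$ and with $|k|\le\|p\|_{\infty,\Omega}$, such that
\begin{equation}\label{l1}
\fint_{B_{2\theta r}}(p-k)^2dx\preceq\left(\theta^{2\alpha}+\theta^{-N}\eta^\sigma\right)H .
\end{equation}
Indeed, $p$ is bounded and $1+|\m|^2\preceq1+|\m-\xi|^2\chi_{\{|\m-\xi|>1\}}$, so the lemma then follows from \eqref{cacp}.

Translate and dilate $B_r$ onto the unit ball, keeping the names of all functions and the values of $H$ and $\eta$. Then $\int_{B_1}e\le H$, and the rescaled source has $L^1(B_1)$ norm at most $cr^\beta\le c(\eta H)^{1/2}$. Put $A_0=I+\xi\otimes\xi$ and $O=B_{1/2}\cap\Omega$. Write $p=h+w$, where $w\in W^{1,2}_0(O)$ and $\dv(A_0\nabla h)=0$ in $O$. Then $|h|\le\|p\|_{\infty,\Omega}$ and $\|\nabla h\|_{2,O}+\|\nabla w\|_{2,O}\preceq H^{1/2}$. Furthermore,
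\begin{equation}\label{l2}
[h]_{\alpha,B_{1/4}}\preceq H^{1/2}.
\end{equation}
If $B_{3/8}\subset\Omega$, this is the interior gradient estimate for harmonic functions after the change of variables $x=A_0^{1/2}x'$, which distorts lengths by a factor of at most $2M$. Otherwise $A_0=I$, and \eqref{dens} and Poincar\'e's inequality give $\|h\|_{2,O}\preceq H^{1/2}$. Then \eqref{l2} follows from Lemma \ref{class}(i).

We estimate $w$ by duality. We have
\[
|(A_0-A)\nabla p|=\left|((\xi-\m)\cdot\nabla p)\xi+\mnp(\xi-\m)\right|\le(1+M)|\m-\xi|e^{1/2}.
\]
Hence every Lipschitz function $\phi$ with compact support in $O$ satisfies
\begin{equation}\label{l3}
\left|\int_OA_0\nabla w\cdot\nabla\phi\,dx\right|\preceq(\eta H)^{1/2}\|\nabla\phi\|_\infty .
\end{equation}
Let $\psi\in W^{1,2}_0(O)$ solve $-\dv(A_0\nabla\psi)=\sgn w$, and let $d=\dist(\cdot,\partial O)$. Then $|\psi|\le cd^\alpha$. For $\xi=0$ this is Lemma \ref{class}(ii). For $\xi\neq0$ we have $O=B_{1/2}$, and we compare with $(\frac14-|x|^2)/(2N)$. The interior gradient estimate then gives $|\nabla\psi|\preceq d^{-1}$.

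For $0<l\le1$ put $\phi=(|\psi|-l)^+\sgn\psi$. This function is supported in $\{cd^\alpha\ge l\}$, so $\|\nabla\phi\|_\infty\preceq l^{-1/\alpha}$. Testing the equation for $\psi$ with its truncation $\psi-\phi$ gives $\|\nabla(\psi-\phi)\|_2^2\le cl$. Together with \eqref{l3}, these facts yield
\[
\|w\|_{1,O}=\int_OA_0\nabla w\cdot\nabla\psi\,dx\preceq H^{1/2}\left(l^{1/2}+\eta^{1/2}l^{-1/\alpha}\right).
\]
The choice $l=\eta^{\alpha/4}$ gives $\|w\|_{1,O}\preceq\eta^{\alpha/8}H^{1/2}$. By Nash's inequality,
\[
\|w\|_{2,O}^2\le c\|w\|_{1,O}^{\frac4{N+2}}\|\nabla w\|_{2,O}^{\frac{2N}{N+2}}\preceq\eta^\sigma H .
\]
Take $k=h(0)$ if $B_{2\theta}\subset\Omega$. Otherwise $h$ vanishes at a point of $B_{2\theta}$, and we take $k=0$. Now \eqref{l1} follows from \eqref{l2} and the last estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eps}]
We have no estimate for $\partial_tp$, so the quantity that we iterate contains a supremum in time:
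\[
\Psi_r(\xi)=Y_r(\xi)+\sup_{I_r}H_r .
\]

\begin{clm}\label{iter}
There is a constant $c_1$ with the following property. Let $\xi$ be admissible for $B_r$, with $|\xi|\le M-1$ and $\Psi_r(\xi)\le M^{-c_1}$. Then there are vectors $\xi_k$ with $|\xi_k|\le M$ and $Y_{\theta^kr}(\xi_k)\le4^{-k}$ for all $k\ge0$. Here $\theta\in(0,1)$ depends only on $M$ and the data.
\end{clm}
\begin{proof}
Suppose first that $\xi$ is admissible, $|\xi|\le M$ and $\Psi=\Psi_r(\xi)\le1$. By \eqref{cacm},
\[
\sup_{I_{r/2}}\fint_{B_{r/2}}|\m-\xi|^2dx\preceq\Psi .
\]
Next apply \eqref{loc2} to \eqref{sub} on $Q_{r/2}$, with $l=1+\frac1N$. This gives
\[
\sup_{I_{r/4}}\fint_{B_{r/4}}|\m-\xi|^2\chi_{\{|\m-\xi|>1\}}dx\le\sup_{I_{r/4}}\fint_{B_{r/4}}|\m-\xi|^{2+\frac2N}dx\preceq\Psi^{1+\frac1N}\le\Psi^{1+\sigma}.
\]
For $\theta\le\frac1{32}$, Lemma \ref{par} on $Q_r$ and Lemma \ref{ell} on $B_{r/4}$ now produce an admissible $\xi'$ with
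\[
\Psi_{\theta r}(\xi')\le M^{c_0}\left(\theta^\nu+\theta^{-N-2}\Psi^\sigma\right)\Psi,\qquad|\xi'-\xi|\le M^{c_0}\Psi^{1/2}.
\]
Let $\theta$ be a fixed negative power of $M$ such that $\theta\le\frac1{32}$ and $M^{c_0}\theta^\nu\le\frac18$. Then choose $c_1$ so large that $\Psi\le M^{-c_1}$ implies $M^{c_0}\theta^{-N-2}\Psi^\sigma\le\frac18$ and $M^{c_0}\Psi^{1/2}\le\frac12$. Starting from $\xi_0=\xi$, induction gives
\[
\Psi_{\theta^kr}(\xi_k)\le4^{-k}M^{-c_1},\qquad|\xi_{k+1}-\xi_k|\le2^{-k-1}.
\]
In particular, $|\xi_k|\le M$ at every step, so the induction can be continued.
\end{proof}

We show that \eqref{small} leads to the hypothesis of the claim at a smaller radius. None of the implicit constants below depends on $\kappa$.

Apply Lemma \ref{par} with $\xi=0$ and $\theta_1=\frac18M^{-\kappa\sigma/(N+3)}$, and put $r_1=\theta_1r$. Since $\ve_{r_1}\le\theta_1^{-N}\ve_r$, we obtain a vector $\xi$, admissible for $B_{r_1}$, with
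\[
|\xi|\preceq1,\qquad Y_{r_1}(\xi)+\ve_{r_1}\preceq\theta_1^\nu .
\]
Fix $M_1=M^c\ge M$ with $|\xi|\le M_1-1$. Replacing $M$ by $M_1$ does not change the meaning of $\preceq$. By \eqref{cacm} and then \eqref{cacp},
\[
\sup_{I_{r_1/2}}\fint_{B_{r_1/2}}|\m-\xi|^2dx\preceq\theta_1^\nu,\qquad\sup_{I_{r_1/2}}H_{r_1/4}\preceq1 .
\]
Now apply Lemma \ref{ell} on $B_{r_1/4}$ with $\theta_2=\frac18\theta_1^{\nu\sigma/(N+1)}$, and put $r_2=\theta_2r_1/4$. We get
\[
\Psi_{r_2}(\xi)\preceq\theta_2^\nu+\theta_2^{-N}\theta_1^{\nu\sigma}\preceq\theta_2^\nu\le M^{-\kappa/c}.
\]
If $\kappa$ is large enough, then $\Psi_{r_2}(\xi)\le M_1^{-c_1}$ and $M_1\le M^\kappa$. Thus Claim \ref{iter} applies with $M_1$ in place of $M$.

The strict inequalities \eqref{small} persist at all $z'\in\RN\times(0,T]$ near $z$, and the numbers $r_2$ and $\theta$ do not depend on the point. Hence there is $\alpha'>0$ such that
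\[
\inf_{\xi\in\RN}\fint_{Q_\rho(z')}|\m-\xi|^2dxdt\le C\rho^{2\alpha'}
\]
for all these $z'$ and all $\rho\le r_2$. By Campanato's criterion, $\m$ is H\"older continuous near $z$. Finally, $|\m(z)|=\lim|\xi_k|\le M^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\ell(r)=\ln(1/r)$. Given $b\in[0,1)$, fix $a$ with
\[
\frac{1+b}2<a<1 .
\]
We first discard the points at which the averages of $|\m|^2$ grow quickly.

\begin{clm}\label{fast}
There is a set $Z$, having both covering properties asserted for $\sing$ in Theorem \ref{main}, such that $U_r(z)=o(\ell(r)^{2a})$ as $r\to0$ for every $z\notin Z$.
\end{clm}
\begin{proof}
Put $e=0$ outside $\ot$. For $j\ge2$, partition $\RN\times\mathbb R$ into half-open dyadic boxes $J$ of side $2^{-j}$ and duration $4^{-j}$. We write $j=j(J)$. Let $J^*$ be the union of $J$ and its neighbors, and set
\[
m_J=j^{-2a}2^{jN}\int_{J^*}e\,dxdt,\qquad Z=\Big\{z:\sum_{J\ni z}m_J=\infty\Big\}.
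\]
If $z\notin Z$, then $\sum_jj^{-2a}\en_{2^{-j}}(z)<\infty$. Kronecker's lemma and \eqref{pot} give $U_r(z)=o(\ell(r)^{2a})$.

For $s>0$, let $\mathcal F_s$ be the family of boxes $J$ such that
\[
\sum_{J'\supsetneq J}m_{J'}<s\le\sum_{J'\supseteq J}m_{J'}.
\]
Each $\mathcal F_s$ covers $Z$. A given $J$ belongs to $\mathcal F_s$ precisely when $s$ lies in an interval of length $m_J$. Therefore
\[
\int_0^\infty\sum_{J\in\mathcal F_s}2^{-jN}j^b\,ds=\sum_Jm_J2^{-jN}j^b\le c\sum_jj^{b-2a}\int_{\ot}e\,dxdt<\infty .
\]
In the same way, for each $\tau$,
\[
\int_0^\infty\sum_{\substack{J\in\mathcal F_s\\ J\cap\{t=\tau\}\ne\emptyset}}2^{-j(N-2)}j^b\,ds\le c\sum_jj^{b-2a}\sup_t\int_\Omega e\,dx<\infty .
\]
Each integrand thus takes arbitrarily small values, which proves the claim.
\end{proof}

The set $\sing\setminus Z$ is contained in a countable union of sets of the form
\[
\mathcal K=\left\{z=(y,\tau)\in\sing:\ \tau>r_0^2,\ \ U_\rho(z)<\ell(\rho)^{2a}\text{ for all }\rho\le r_0\right\},\qquad 0<r_0<1 .
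\]
It is enough to treat one of them. Put
\[
K_\rho(t)=\{y:(y,\tau)\in\mathcal K\text{ for some }\tau\in(t,t+\rho^2)\},
\]
and let $G_\rho(t)$ be the open $\rho$-neighborhood of $K_\rho(t)$. In other words, $G_\rho(t)$ is the slice at time $t$ of the open set $\bigcup_{z\in\mathcal K}Q_\rho(z)$. The function
\[
\mu(\rho)=\sup_{0<t<T}\int_{G_\rho(t)}e(x,t)\,dx
\]
is nondecreasing, and it is bounded by Lemma \ref{pres}.

Fix a small $r$ and put $M=\ell(r)^a$. For $z\in\mathcal K$ and $\rho\in[r,\sqrt r]$ we have $U_\rho(z)<M^2$ and $\rho^\nu\le\frac12M^{-\kappa}$. Since $z$ is singular, Theorem \ref{eps} implies
\begin{equation}\label{low}
\int_{Q_\rho(z)}e\,dxdt\ge\tfrac12M^{-\kappa}\rho^N .
\end{equation}
Let $t\in\mathbb R$, and let $y_1,\dots,y_n$ be a maximal $\rho$-separated subset of $K_\rho(t)$, with corresponding points $z_i\in\mathcal K$. The cylinders $Q_\rho(z_i)$ have bounded overlap and lie between the times $t-\rho^2$ and $t+\rho^2$. Summing \eqref{low} over them, we obtain
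\begin{equation}\label{count}
n\le cM^\kappa\rho^{2-N}\mu(\rho),\qquad|G_\rho(t)|\le cM^\kappa\rho^2\qquad\text{for }r\le\rho\le\sqrt r .
\end{equation}

\begin{clm}\label{hole}
Let $\theta=M^{-\kappa-N-1}$. If $r$ is small enough and $r\le\theta R<R\le\sqrt r$, then
\[
\mu(\theta R)\le\left(1-\frac1{cM}\right)\mu(R)+c(M^\kappa r)^{1-\frac1q}.
\]
\end{clm}
\begin{proof}
Put $\rho=\theta R$ and $d=R/256$. For small $r$ we have $\rho\le d$. Fix a time $t$ outside a null set, and a maximal $d$-separated subset $\{y_i\}$ of $K_\rho(t)$, with corresponding points $z_i\in\mathcal K$. The balls $B_{2d}(y_i)$ cover $G:=G_\rho(t)$, and the balls $B_{R/4}(y_i)$ have bounded overlap. We first work in a single ball $B=B_{8d}(y_i)$.

\emph{Step 1. The set $G$ fills only a small part of $B$.} Take a maximal $\rho$-separated subset of $K_\rho(t)\cap B_{9d}(y_i)$, say with $n$ elements. Let $(y^*,\tau^*)$ be the latest of the corresponding points of $\mathcal K$. The $n$ cylinders of radius $\rho$ attached to these points lie in $B_{R/8}(y^*)\times(\tau^*-2\rho^2,\tau^*)$. By \eqref{low}, and by \eqref{supb} at $(y^*,\tau^*)$, we have $nM^{-\kappa}\rho^N\le cM^2R^{N-2}\rho^2$. Hence
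\begin{equation}\label{frac}
\frac{|G\cap B|}{|B|}\le cM^{\kappa+2}\theta^2\le cM^{-2N}.
\end{equation}

\emph{Step 2. A decomposition of $|\m|$.} Let $\delta\in(0,\frac12)$, to be chosen below. Apply \eqref{loc1} on $Q_{R/4}(z_i)$ to $v=|\m|^2$ and $g=2e$, and use \eqref{supb}. At time $t$ this gives
\[
1+|\m|\le c_\delta M+w_i^{1/2}\quad\text{on }B,\qquad\text{where}\quad w_i\ge0,\quad\int_{\RN}w_i\,dx\le2\int_{t-\delta R^2}^t\int_{B_{R/4}(y_i)}e\,dxdt'.
\]
For $t'\in(t-\delta R^2,t)$ we have $B_{R/4}(y_i)\subset G_R(t')$. Therefore
\begin{equation}\label{wsum}
\sum_i\int_{\RN}w_i\,dx\le c\delta R^2\mu(R).
\end{equation}

\emph{Step 3. An energy estimate that is linear in $M$.} Let $\zeta\in C_0^\infty(B_{4d}(y_i))$ be a cut-off function equal to $1$ on $B_{2d}(y_i)$. Let $k=\fint_Bp$ if $B_{4d}(y_i)\subset\Omega$, and $k=0$ otherwise. Test \eqref{e1} with $(p-k)\zeta$. Since $|A\nabla p|\le(1+|\m|)e^{1/2}$ and $p$ is bounded,
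\[
\int_{B_{2d}(y_i)}e\le\frac{c_\delta M}R\int_Be^{1/2}|p-k|+\frac cR\int_Bw_i^{1/2}e^{1/2}+c\int_B|S| .
\]
The second term on the right is at most $c\delta^{1/2}\int_Be+c\delta^{-1/2}R^{-2}\int w_i$.

For the first term we use H\"older's inequality with the exponents $\frac{2N}{N+1}$ and $\frac{2N}{N-1}$, followed by the Sobolev--Poincar\'e inequality. When $B_{4d}(y_i)\not\subset\Omega$, the latter is available by \eqref{dens}. We then split $B$ into $B\setminus G$ and $B\cap G$. The result is
\[
\frac1R\int_Be^{1/2}|p-k|\le c|B|\left(\fint_Be^{\frac N{N+1}}\right)^{\frac{N+1}N}\le c\int_{B\setminus G}e+c\left(\frac{|G\cap B|}{|B|}\right)^{\frac1N}\int_Be .
\]

\emph{Step 4. Filling the hole.} Sum over $i$, and note that $G$ and all the balls $B$ lie in $G_R(t)$. With $X=\int_Ge(x,t)\,dx$, the estimates \eqref{frac} and \eqref{wsum} give
\[
X\le c_\delta M\left(\mu(R)-X\right)+\left(c\delta^{1/2}+\frac{c_\delta}M\right)\mu(R)+c|G_R(t)|^{1-\frac1q}.
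\]
Fix $\delta$ so that $c\delta^{1/2}\le\frac14$. For small $r$ we also have $c_\delta/M\le\frac14$. Using \eqref{count} and $R^2\le r$, we conclude that
\[
X\le\frac{c_\delta M+\frac12}{c_\delta M+1}\,\mu(R)+c(M^\kappa r)^{1-\frac1q}.
\]
Taking the supremum over $t$ proves the claim.
\end{proof}

Starting from $R=\sqrt r$, we can apply Claim \ref{hole} a total of $k=\lfloor\ell(r)/(2\ell(\theta))\rfloor$ times. Since $M=\ell(r)^a$ and $\ell(\theta)\le c\ln\ell(r)$, this gives
\[
\mu(r)\le c\exp\left(-\frac k{cM}\right)+ck(M^\kappa r)^{1-\frac1q}\le C\exp\left(-\frac{\ell(r)^{1-a}}{c\ln\ell(r)}\right).
\]
Because $a<1$, the right-hand side tends to zero faster than any negative power of $\ell(r)$.

By \eqref{count}, the part of $\mathcal K$ in any slab $\RN\times(t,t+r^2)$ is covered by at most $n(r)=cM^\kappa r^{2-N}\mu(r)$ cylinders of radius $r$. Moreover,
\[
n(r)\,r^{N-2}\ell(r)^b=c\,\ell(r)^{a\kappa+b}\mu(r)\to0\qquad\text{as }r\to0 .
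\]
Each time slice lies in one such slab, and $\mathcal K$ lies in the union of at most $Cr^{-2}$ of them. Thus $\mathcal K$ has both covering properties, and the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{crit} and \ref{life}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{crit}]
If $z$ is regular, then $\m$ is bounded near $z$. By the De Giorgi--Nash theorem, $p$ is then H\"older continuous in $x$ near $z$, uniformly in $t$. So (R0) implies (R1)--(R4).

For the converse implications we use the following consequence of \eqref{cacp} and \eqref{dens}:
\begin{equation}\label{eo}
\en_r\le c\,\omega_{2r}^2(1+U_{2r})+cr^\beta .
\end{equation}
At a fixed time, the \emph{homogeneous part} of $p$ in $B_\rho$ will mean $h=p-w$, where $w$ is the function of Lemma \ref{pres} for $G=B_\rho\cap\Omega$. It satisfies $\dv(A\nabla h)=0$ in $B_\rho\cap\Omega$ and $|h-p|\le c\rho^\beta$.

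\smallskip
\emph{(R1) implies (R0).} Let $r$ run through a sequence tending to zero along which the quantity in (R1) is bounded. For a.e.\ $t\in I_r$, let $h$ be the homogeneous part of $p$ in $B_{2r}$. In view of \eqref{HW}, Lemma \ref{harn} applies to $A$ on $B_r$ with $s_1=s/2$ and $s_2=\infty$, and with $K$ independent of $r$ and $t$.

If $y\in\Omega$, we obtain \eqref{oscd} for small $r$. Suppose that $y\in\partial\Omega$. Test the equation for $h$ with $\phi\min\{1,h^\pm/\epsilon\}$, where $0\le\phi\in C_0^\infty(B_{2r})$, and let $\epsilon\to0$. This shows that $h^+$ and $h^-$ are subsolutions in all of $B_{2r}$. Apply Lemma \ref{harn} to $\sup_{B_r}h^\pm-h^\pm$ and use \eqref{dens}. We get $\sup_{B_{r/4}}h^\pm\le\vartheta\sup_{B_r}h^\pm$ with a fixed $\vartheta<1$, and \eqref{oscd} follows again.

In both cases $\omega_{r/4}\le\vartheta\omega_r+cr^\beta$ along the sequence. Since $\omega_r$ is bounded and monotone in $r$, this forces $\omega_r\to0$. Along our sequence $U_r$ and $U_{r/2}$ are bounded, so $\en_{r/2}\to0$ by \eqref{eo}. Theorem \ref{eps} shows that $z$ is regular.

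\smallskip
\emph{(R4) implies (R1) if $N\le4$.} In these dimensions there is an $s>\max\{2,N-1\}$ with $(N-2)s<2N$. Suppose that $U_R(z)\le M^2$ with $M\ge1$. Apply \eqref{loc2} on $Q_{R/8}$ with $v=|\m|^2$, $g=2e$ and $l=s/2$, and use \eqref{supb}. This gives
\[
\sup_{I_{R/16}}\fint_{B_{R/16}}|\m|^sdx\le cM^s .
\]

\smallskip
\emph{(R2) implies (R0).} Put $V_k=1+U_{2^{-k}}(z)$. By \eqref{pot} and \eqref{eo},
\[
V_k\le C+c\sum_{j=k_0}^{k-1}\omega_{2^{-j}}^2V_j .
\]
Since $\omega_{2^{-j}}^2=o(1/j)$, the discrete Gronwall inequality gives $V_k\le k^{o(1)}$. Then $\en_{2^{-k}}\le k^{-1+o(1)}$ by \eqref{eo}. For large $k$, Theorem \ref{eps} applies with $r=2^{-k}$ and $M=k^{1/(2\kappa)}$.

\smallskip
\emph{(R3) implies (R0).} If $y\in\partial\Omega$, the means $\m_{y,r}(t)$ are bounded because of \eqref{dens}. The John--Nirenberg inequality then gives (R1).

Let $y\in\Omega$. We may assume $B_R(y)\subset\Omega$. The BMO bound and (D1) give $|\m_{x,r}(t)|\le C\ell(r)$ for $x\in B_{R/2}(y)$, small $r$, and a.e.\ $t\in I_R$. Fix such $r$ and $t$. We remove the large mean of $\m$ by introducing an extra variable $s$. By Peano's theorem there is a $C^1$ curve $X$ with
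\[
X'(s)=\m_{X(s),r}(t)\quad\text{for }|s|\le2r,\qquad X(0)=y .
\]
All the balls $B_{2r}(X(s))$ lie in $B_{\rho/2}(y)$, where $\rho=C_1r\ell(r)$. Let $h$ be the homogeneous part of $p$ in $B_\rho(y)$. For $|x|<2r$ and $|s|<2r$ define
\[
\tilde h(x,s)=h(x+X(s)),\qquad\bb(x,s)=\m(x+X(s),t)-X'(s).
\]
Then $(\partial_s+\bb\cdot\nabla)\tilde h=(\m\cdot\nabla h)(x+X(s))$. Given a test function $\phi(x,s)$, put $\psi(x,s)=\phi(x-X(s),s)$. A change of variables gives
\begin{align*}
&\iint\left[\nabla\tilde h\cdot\nabla\phi+(\partial_s\tilde h+\bb\cdot\nabla\tilde h)(\partial_s\phi+\bb\cdot\nabla\phi)\right]dxds\\
&\qquad=\iint\left[A\nabla h\cdot\nabla\psi+(\m\cdot\nabla h)\partial_s\psi\right]dxds=0,
\end{align*}
because $h$ is a solution and $\m\cdot\nabla h$ does not depend on $s$.

So $\tilde h$ solves an elliptic equation in $N+1$ variables, whose quadratic form is $|\eta|^2+(\eta_0+\bb\cdot\eta)^2$ for $(\eta,\eta_0)\in\RN\times\mathbb R$. The eigenvalues of this form lie between $(2+|\bb|^2)^{-1}$ and $2+|\bb|^2$. For each $s$, the field $\bb(\cdot,s)$ has mean zero over $\{|x|<r\}$. By the John--Nirenberg inequality, the average of any power of $|\bb|$ over this ball is bounded independently of $r$, $s$ and $t$. By \eqref{HW}, the $C^1$ functions $h_\epsilon(x+X(s))$ approximate $\tilde h$ in the norm of Lemma \ref{harn}.

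We may therefore apply \eqref{oscd} to $\tilde h$ on the ball of radius $r$ in $\mathbb R^{N+1}$. Looking at values of $s$ near $0$, we obtain $\osc_{B_{r/8}(y)}h\le\vartheta\osc_{B_\rho(y)}h$, with $\vartheta<1$ independent of $r$ and $t$. Consequently
\[
\omega_{r/8}\le\vartheta\,\omega_{C_1r\ell(r)}+C(r\ell(r))^\beta\qquad\text{for all small }r .
\]
Between the radii $\sqrt r$ and $r$, this inequality can be iterated at least $\ell(r)/(C\ln\ell(r))$ times. Hence
\[
\omega_r\le C\exp\left(-\frac{\ell(r)}{C\ln\ell(r)}\right)+Cr^{\beta/2}.
\]
Thus (R2) holds, and so does (R0).
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
The hypothesis bounds $\|S\|_{q,\Omega}$, so the constants $c$ and $\kappa$ now depend only on $N,q,\gamma,D,E,\Omega$. We work in the normalized variables of Section \ref{sec2} and let $\lambda$ be the first Dirichlet eigenvalue of $\Omega$. By \eqref{sub} and Lemma \ref{pres},
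\[
\frac d{dt}\int_\Omega|\m|^2dx+2\lambda\int_\Omega|\m|^2dx\le c .
\]
Hence $\int_\Omega|\m(t)|^2dx\le cL(t)^2$. Note also that $L(t-h)\le cL(t)$ for $0\le h\le\min\{t,1\}$.

Put $\tau_1=\min\{\tau,1\}$. For $r^2<\tau_1$ consider the finite number
\[
W=\sup_{0<t\le\tau}\frac{1+\|P_{r^2}|\m(t)|^2\|_\infty}{L(t)^2}.
\]
For $t\le\tau$, the average of $1+|\m(t)|^2$ over any ball of radius $2r$ is at most $cWL(t)^2$. By \eqref{cacp} with $k=0$,
\begin{equation}\label{g1}
\fint_{B_r(x)}e(\cdot,t)\le c\|S\|_{q,\Omega}^2r^{-2}WL(t)^2\qquad\text{for all }x\in\RN\text{ and a.e.\ }t\le\tau .
\end{equation}
The same bound follows for $\|P_se(t)\|_\infty$ when $s\ge r^2$.

Now apply $P_{r^2}$ to \eqref{duh} with $h=\min\{t,1\}$. The first term on the right is at most $cL(t)^2$. For $t\le1$ this follows from the bound on $\m_0$, and for $t>1$ from the $L^2$ bound on $\m(t-1)$. We arrive at
\[
W\le c_2+c_3\|S\|_{q,\Omega}^2\tau_1r^{-2}W .
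\]
Thus $W\le2c_2$ provided that
\begin{equation}\label{g2}
c_3\|S\|_{q,\Omega}^2\tau_1r^{-2}\le\tfrac12 .
\end{equation}
In that case, using \eqref{g1} again, we find a constant $c_4\ge1$, independent of $r$, such that $M=c_4L(\tau)$ satisfies
\[
U_r(y,\tau)<M^2,\qquad\en_r(y,\tau)\le c\|S\|_{q,\Omega}^2M^2\qquad\text{for all }y\in\oo .
\]

Choose $r=\tau_1^{1/2}M^{-(\kappa+1)/\nu}$. Then $r^\nu\le\frac12M^{-\kappa}$, and $\tau_1r^{-2}$ is a fixed power of $M$. Since $L(\tau)\ge2$, we can fix $\kappa_0$ so large that $M^\kappa\le L(\tau)^{\kappa_0}$, and so large that $\|S\|_{q,\Omega}\le cL(\tau)^{-\kappa_0}$ implies both \eqref{g2} and $\en_r(y,\tau)<\frac12M^{-\kappa}$. Theorem \ref{eps} then applies at every point of $\oo\times\{\tau\}$, and the proof is complete.
\end{proof}

\end{document}
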